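# Measuring the Net Bottom-Jet Asymmetry at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Searches for an axial coupling between bottom and light quarks have relied on the angular asymmetry of $b\bar b$ pairs. We show that at a proton-proton collider the same coupling produces unequal numbers of $b$ and $\bar b$ jets, through the scattering of valence quarks on the bottom sea. This net asymmetry appears in events that pair analyses discard, and it does not require knowing the direction of the incoming quark. We derive it at leading order and compare it with the largest significance any weighting of the pair events can give. With the cuts, tagging rates and $10~{\rm fb}^{-1}$ of 7 TeV data assumed by Kahawala, Krohn and Strassler, the new sample holds about 0.6 times the information of the optimally weighted pair sample for a contact interaction. For a mediator of 100 GeV or less, it holds four to six times as much. A signal giving $2.5\sigma$ in the forward-central asymmetry then reaches about $6\sigma$ for a heavy mediator and $9$–$11\sigma$ for a light one. These are parton-level statistical estimates, and reaching them requires control of muon charge biases below $10^{-3}$.

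## I. Introduction

The charge asymmetry in bottom-quark production tests the chiral structure of the interactions between bottom and light quarks. Interest in it grew out of the Tevatron top-quark anomaly. References [1,2], following [3], proposed measuring it with muons inside jets. Kahawala, Krohn and Strassler (KKS) [4] adapted the method to ATLAS and CMS. For an axigluon benchmark they found $2.5$–$2.8\sigma$ in $10~{\rm fb}^{-1}$ at 7 TeV.

The top anomaly has since faded [5], but the bottom asymmetry has become a measured quantity, at CDF [6] and at LHCb [7,8]. Standard Model (SM) predictions are available [9,10]. Those of Gauld, Haisch and Pecjak include next-to-leading-order QCD and electroweak effects, with applications to light gauge bosons. All of this work concerns $q\bar q\to b\bar b$. That signal vanishes at $90^\circ$ and when the pair is at rest in the laboratory, and elsewhere it is diluted by the unknown quark direction.

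Here we use the crossed process, $qb\to qb$. An axial coupling makes its rate differ from that of $q\bar b\to q\bar b$. The proton has more quarks than antiquarks, so the difference survives in the total number of $b$ jets minus $\bar b$ jets. The mechanism is the analogue of the lepton-charge asymmetry in deep inelastic scattering [11].

The closest earlier work we know concerns $qg\to Q\bar Qq$. Its asymmetry was computed in [12] and exploited for top-pair-plus-jet events in [13]. For bottom pairs it is usually neglected [9], and KKS count flavor excitation as background. We are not aware of a previous proposal to use the net $b$-jet count as a probe of axial couplings.

We ask how much this channel adds to the *best possible* pair analysis with the same cuts and tags. For that comparison we use optimal event weights, a known technique [14]. Weighting supplies most of our gain for the KKS benchmark, while the new channel supplies most of it for light mediators.

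Section II derives the asymmetry and the bound on pair analyses. Section III evaluates both, Sec. IV treats uncertainties, and Sec. V concludes. The formulas of Sec. II hold at leading order for arbitrary parton densities. The numbers of Sec. III come from a ten-cell sum that can be checked by hand. No simulation was performed.

## II. Observable

Consider dijet events with a muon in one jet. Assign $q=+1$ to a $\mu^-$, which signals a $b$, and $q=-1$ to a $\mu^+$. The forward-central asymmetry $A_{FC}$ is, up to a sign convention, the mean of $q\,{\rm sign}(|y_{\mu\text{-jet}}|-|y_{\rm other}|)$ over events whose other jet is $b$-tagged. We call these events the *pair sample*. The remaining events form the *single sample*, in which we define

$$
A_{\rm net}=\frac{N(q=+1)-N(q=-1)}{N(q=+1)+N(q=-1)} . \tag{1}
$$

Let $x_1\ge x_2$ be the momentum fractions and $m^2=s$ the squared dijet mass. Let $c$ be the cosine of the scattering angle, measured from the direction of the boost, and put $z=(1-c^2)/4$. All parton densities include a factor of $x$, and subscripts 1 and 2 mean evaluation at $x_1$ and $x_2$. Each subprocess contributes

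$$
d\sigma=\frac{\pi\alpha_s^2}{2s}\,f_1f'_2\,W\;d\ln x_1\,d\ln x_2\,dc , \tag{2}
$$

where $W$ is the averaged squared amplitude divided by $g_s^4$.

We add a color-octet vector of mass $M$ with axial couplings $g_sg_A^q$ to $u,d$ and $g_sg_A^b$ to $b$, and write $\xi=g_A^qg_A^b$. The limit $M\to\infty$ at fixed $\xi/M^2$ is a four-quark contact interaction.

The new boson and the gluon have the same color structure. For exchanged momentum $k$, the QCD amplitude is therefore multiplied by $1\pm\xi k^2/(k^2-M^2)$, with the upper sign when the two quark lines have equal chirality. The equal- and opposite-chirality squared amplitudes are proportional to $u^2$ and $t^2$ in annihilation, and to $s^2$ and $u^2$ in scattering. Hence

$$
W_{q\bar q\to b\bar b}=\frac49\left[\frac{t^2+u^2}{s^2}+2\kappa\,\frac{u^2-t^2}{s^2}\right],\qquad
\kappa=\xi\,{\rm Re}\,\frac{s}{s-M^2+iM\Gamma}, \tag{3}
$$

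$$
W_{qb\to qb}=\frac49\left[\frac{s^2+u^2}{t^2}+2\xi\,\frac{s^2-u^2}{t\,(t-M^2)}\right]. \tag{4}
$$

Equation (3) is the familiar axigluon result [15]. The omitted terms of order $\xi^2$ are charge-even.

Replacing either $b$ by $\bar b$ or $q$ by $\bar q$ in Eq. (4) exchanges $s$ and $u$. This reverses the interference term, which equals $\frac89\xi(s-u)/(M^2-t)$ because $s+u=-t$. We take equal $b$ and $\bar b$ densities, both called $b$. The light sea then cancels, as does $gb\to gb$, and only the valence density $v=u_v+d_v$ remains.

Now fix $c>0$ and omit the common factor in Eq. (2). In pair production, the rate for a forward $b$ exceeds that for a backward $b$ by

$$
\Delta_{\rm pair}=\tfrac{16}{9}\,\kappa\,c\,L_-,\qquad L_-=v_1\bar q_2-\bar q_1v_2 , \tag{5}
$$

where for brevity $\bar u=\bar d=\bar q$. In scattering, the rate for $b$ jets exceeds that for $\bar b$ jets, summed over the directions $\pm c$, by

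$$
\Delta_{\rm net}=\tfrac{16}{9}\,\xi\,H\,V,\qquad V=v_1b_2+b_1v_2 . \tag{6}
$$

With $\rho=M^2/s$, the angular factor is

$$
H=\frac{3+c}{2\rho+1-c}+\frac{3-c}{2\rho+1+c}
=\frac{3\rho+2-2z}{\rho^2+\rho+z}\;\ge\;\frac{3}{\rho+\frac12}. \tag{7}
$$

The inequality holds because $H$ decreases with $z$ and $z\le1/4$.

Equations (5) and (6) show why the crossed channel is useful. The two beam orientations subtract in $L_-$ but add in $V$. Also, $\Delta_{\rm net}$ is nonzero at $c=0$ and at $x_1=x_2$, where $\Delta_{\rm pair}$ vanishes. Wherever $L_->0$ we have $V\ge v_1b_2\ge(b_2/\bar q_2)L_-$, so

$$
\left|\frac{\Delta_{\rm net}}{\Delta_{\rm pair}}\right|\ \ge\ \frac{b_2}{\bar q_2}\times
\begin{cases}3/c, & M\to\infty,\\[3pt] \dfrac{6+2c^2}{c(1-c^2)}>17, & M\to0.\end{cases} \tag{8}
$$

The last function has its minimum, 17.2, at $c^2=\sqrt{28}-5$. The ratio $b/\bar q$ runs from about 0.17 at $x=0.1$ to 0.4 at $x=0.01$. The smallness of the bottom sea is thus largely or wholly compensated.

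The relative sign is also informative. $\Delta_{\rm net}$ always has the sign of $\xi$, whereas $\Delta_{\rm pair}$ has the sign of $\xi(s-M^2)$. Comparing them tells us whether the mediator lies above or below the measured mass range.

To compare sensitivities, let $\omega$ denote the dijet kinematics and the sample label. Let $B(\omega)$ be the SM event rate and $S(\omega)$ the rate weighted by $q$. For a weight $w$ and luminosity $\mathcal L$, the sum $\sum q\,w(\omega)$ over events has mean $\mathcal L\int wS$ and SM variance $\mathcal L\int w^2B$. By the Cauchy–Schwarz inequality, its significance satisfies

$$
Z^2=\mathcal L\,\frac{(\int wS)^2}{\int w^2B}\ \le\ I\equiv\mathcal L\int\frac{S^2}{B}, \tag{9}
$$

with equality for $w\propto S/B$ [14].

Since $I/\xi^2$ is the Fisher information at $\xi=0$, no multivariate use of these variables measures $\xi$ more precisely. Every pair asymmetry built from them, with any cuts or binning, therefore obeys $Z^2\le I_{\rm pair}$. The two samples are disjoint, so together they attain

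$$
Z^2=I_{\rm pair}\,(1+G),\qquad G=I_{\rm single}/I_{\rm pair}. \tag{10}
$$

Both asymmetries are even under $y\to-y$ and odd under $q\to-q$. Neither is faked if $\mu^+$ and $\mu^-$ have equal efficiencies at each rapidity, which is the assumption made by KKS. However, $A_{\rm net}$ also responds to a uniform efficiency difference, which shifts $S\to S+\delta B$. That shift cancels exactly if $\int wB=0$. Applying Eq. (9) to such weights gives

$$
w\propto\frac SB-\frac{\int S}{\int B},\qquad I'=I-\mathcal L\,\frac{(\int S)^2}{\int B}. \tag{11}
$$

## III. LHC Analysis

We keep the KKS selection, listed in Table I, so no new trigger is needed. At leading order the cuts restrict the angle to $|c|<c_0$, where

$$
c_0=\min\left\{\sqrt{1-(300~{\rm GeV}/m)^2},\ \tanh\!\left(2.4-\tfrac12\ln\tfrac{x_1}{x_2}\right)\right\}.
$$

**Table I.** Event selection.

| | Requirement |
|---|---|
| Jets | Rapidities within $\pm2.4$; $p_T>150$ and $100$ GeV; $m<800$ GeV |
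| Muon | $p_T>25$ GeV, in one of the two jets |
| Pair sample | Other jet is $b$-tagged, with efficiency $\epsilon=0.5$ |
| Single sample | Other jet is not $b$-tagged |

Let $\eta$ be the probability that a $b$ jet supplies the muon, and let $D$ be the mean of $q$ for such jets. We take both to be constants, common to the two samples. In the pair sample, with both muon-jet directions combined and signed as in $A_{FC}$,

$$
S=2\epsilon\eta D\,\Delta_{\rm pair},\qquad B=4\epsilon\eta\,(\lambda L_{gg}W_{gg}+L_{q\bar q}W_{q\bar q}). \tag{12}
$$

Here $L_{gg}=g_1g_2$ and $L_{q\bar q}=\sum_q(q_1\bar q_2+\bar q_1q_2)$. The standard matrix elements [16] are

$$
W_{gg}=(1-2z)\left(\frac1{6z}-\frac38\right),\qquad W_{q\bar q}=\frac49(1-2z).
$$

The factor $\lambda$ accounts for reducible backgrounds, to which we assign the shape of $gg\to b\bar b$.

The irreducible background in the single sample is flavor excitation. For gluons [16],

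$$
W_{gb}=(s^2+u^2)\left(\frac1{t^2}-\frac{4}{9su}\right),
$$

and for quarks the SM term of Eq. (4) is at most $\frac49W_{gb}$. We use this upper bound, in the manner of [17], and define $F=g+\frac49\sum(q+\bar q)$, summing over $u,d,s,c$. Adding the directions $\pm c$ gives

$$
S=\eta D\,\Delta_{\rm net},\qquad B=\eta K\,U\,\widehat W, \tag{13}
$$

$$
U=2(F_1b_2+b_1F_2),\qquad \widehat W=\frac2{z^2}-\frac{50}{9z}+\frac{22}9 .
$$

The factor $K$ accounts for gluon splitting, charm and untagged pairs. Giving them the shape of flavor excitation is an approximation. It is motivated by the common $t$-channel angular form and by the near proportionality of the heavy-quark and gluon densities. The asymmetry of untagged $b\bar b$ pairs is odd in $c$ and cancels in the sum.

With $\mathcal N=(16/9)^2\mathcal L\eta D^2$, Eq. (9) becomes

$$
I_{\rm pair}=2\epsilon\,\mathcal N\sum P\,\kappa^2L_-^2\,J,\qquad
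J=\int_0^{c_0}\frac{c^2\,dc}{2(\lambda L_{gg}W_{gg}+L_{q\bar q}W_{q\bar q})}, \tag{14}
$$

$$
I_{\rm single}=\frac{\mathcal N\xi^2}{K}\sum P\,\frac{V^2}{U}\,j,\qquad
j=\int_0^{c_0}\frac{H^2\,dc}{\widehat W}. \tag{15}
$$

The sums run over a grid $x=0.048\times2^n$. Each cell has weight $P=(\ln2)^2\pi\alpha_s^2/2s$, doubled when $x_1\ne x_2$, and we set $\alpha_s=0.11$. At 7 TeV the three mass values on this grid cover 283–800 GeV.

For the densities we use simple forms matched at $x=0.01,\ 0.1,\ 0.3$ to the leading-order, variable-flavor Les Houches benchmark at a scale of 100 GeV [18]:

$$
\begin{aligned}
g&=0.331\,x^{-0.70}(1-x)^{6.4}, & v&=5.25\,x^{0.58}(1-x)^{4.55},\\
\bar q&=0.1025\,x^{-0.35}(1-x)^{7.7}, & b&=0.00785\,x^{-0.71}(1-x)^{7.9},\\
h&=0.109\,x^{-0.55}(1-x)^{7.5}.
\end{aligned} \tag{16}
$$

Here $h$ is the total strange and charm density, shared equally among its four components. Table II lists the resulting inputs. For heavy mediators we use Eq. (7) in the form $j\ge9j_*/(\rho+\frac12)^2$, where $j_*=\int_0^{c_0}dc/\widehat W$.

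**Table II.** Cell values. Angular integrals use Simpson's rule with four intervals, and $J$ uses $\lambda=2.41$. The columns $j_{100}$ and $j_0$ are for $M=100$ GeV and $M\to0$. Cells with $x_1=0.768$ are negligible.

| $m$ (GeV) | $x_1,\,x_2$ | $P$ (pb) | $c_0$ | $L_{gg}$ | $L_{q\bar q}$ | $L_-$ | $V$ | $U$ | $J$ | $j_*$ | $j_{100}$ | $j_0$ |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| 336 | .048, .048 | 31.5 | .450 | 4.10 | .498 | 0 | .0663 | .530 | – | .0298 | .874 | 1.27 |
| 336 | .096, .024 | 63.0 | .450 | 3.45 | .492 | .209 | .0881 | .469 | .00806 | .0298 | .874 | 1.27 |
| 336 | .192, .012 | 63.0 | .450 | 1.82 | .427 | .322 | .128 | .307 | .0147 | .0298 | .874 | 1.27 |
| 336 | .384, .006 | 63.0 | .310 | .333 | .206 | .194 | .0942 | .114 | .0263 | .0228 | .631 | .893 |
| 475 | .096, .048 | 31.5 | .776 | 1.81 | .356 | .0958 | .0526 | .250 | .0413 | .0368 | 1.57 | 2.05 |
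| 475 | .192, .024 | 31.5 | .776 | 1.04 | .313 | .221 | .0725 | .174 | .0699 | .0368 | 1.57 | 2.05 |
| 475 | .384, .012 | 31.5 | .583 | .197 | .155 | .145 | .0549 | .0666 | .195 | .0340 | 1.29 | 1.60 |
| 672 | .096, .096 | 7.88 | .895 | .801 | .237 | 0 | .0318 | .115 | – | .0372 | 1.94 | 2.30 |
| 672 | .192, .048 | 15.75 | .895 | .543 | .215 | .130 | .0385 | .0910 | .149 | .0372 | 1.94 | 2.30 |
| 672 | .384, .024 | 15.75 | .767 | .112 | .111 | .102 | .0306 | .0372 | .524 | .0367 | 1.77 | 2.03 |

Summing at each of the three masses gives, in pb,

$$
\begin{aligned}
\textstyle\sum PL_-c_0^2&=(7.97,\ 7.54,\ 2.58),\\
\textstyle\sum PL_-^2J&=(0.181,\ 0.247,\ 0.126),\\
\textstyle\sum PV^2j_*/U&=(0.251,\ 0.0963,\ 0.0267),\\
\textstyle\sum PV^2j_{100}/U&=(7.17,\ 3.89,\ 1.33),\\
\textstyle\sum PV^2j_0/U&=(10.3,\ 4.95,\ 1.55).
\end{aligned} \tag{17}
$$

We fix the four constants $\eta$, $\lambda$, $D$ and $K$ from the showered Monte Carlo results published by KKS.

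- **Muon probability.** Their selected $gg\to b\bar b$ rate is 7.1 pb. The grid gives $2\sum PL_{gg}\int_0^{c_0}W_{gg}\,dc=141$ pb, so $\eta=0.0505$.
- **Pair background.** Their other backgrounds total 10.0 pb, so $\lambda=2.41$.
- **Dilution.** Their benchmark has $M=1041$ GeV, $\Gamma=200$ GeV and $\xi=-1$, so $\kappa=(0.111,\,0.249,\,0.644)$ and $\frac89\sum P\kappa L_-c_0^2=3.93$ pb. Their $2.5\sigma$ on 18.6 pb corresponds to a signed excess of 0.108 pb. Hence $D=0.543$ and $\mathcal N=470~{\rm pb}^{-1}$.
- **Single background.** They report that events with no heavy hadron in the other jet occur at 10–20 times the pre-tag $gg\to b\bar b$ rate, that is, at 142–284 pb. Their charm and bottom rates add 41 pb of events that fail the tag. The grid gives $\sum PU\int_0^{c_0}\widehat W\,dc=1043$ pb, or 52.7 pb after the muon requirement. Thus $K=3.5$–$6.2$, and we take the midpoint $K=4.8$.

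The remaining KKS rates test this model. For annihilation with the quark moving along and against the boost, we obtain 1.2 and 0.4 pb, compared with their 1.1 and 0.3 pb. After their rapidity cut we obtain 4.2 pb for $gg\to b\bar b$, compared with 4.0 pb. Here boundary cells are shared in proportion to their width.

After their further cut $m>450$ GeV we obtain 1.2 pb and a signed excess of 0.060 pb, compared with 0.9 and 0.043 pb. Our mass spectrum is therefore somewhat too hard, as expected when jet energy losses are ignored. We return to this in Sec. IV.

For the benchmark, Eqs. (14), (15) and (17) give

$$
\begin{aligned}
I_{\rm pair}&=470\,(0.111^2\cdot0.181+0.249^2\cdot0.247+0.644^2\cdot0.126)=32.8,\\
I_{\rm single}&\ge\frac{470}{4.8}\,(0.297^2\cdot0.251+0.566^2\cdot0.0963+1.035^2\cdot0.0267)=8.0 .
\end{aligned}
$$

The discarded events alone give $2.8\sigma$, matching the best KKS result.

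Table III adds a contact interaction and two light mediators of the kind studied in [19]. Each coupling is chosen to give the same $A_{FC}$ as the benchmark. These models serve as yardsticks, and we do not claim that they are still allowed at these couplings. The ratio $G$ is independent of $\xi$, $\eta$, $D$ and $\mathcal L$.

**Table III.** Expected statistical significances for $10~{\rm fb}^{-1}$ at 7 TeV. "Best pair" is $\sqrt{I_{\rm pair}}$. The width is neglected for the light mediators.

| Mediator | Coupling | $A_{FC}$ count | Best pair | Single | Combined | $G$ |
|---|---|---|---|---|---|---|
| 1041 GeV | $\xi=-1$ | 2.5 | 5.7 | 2.8 | **6.4** | 0.24 |
| Contact | $\xi/M^2=-(923~{\rm GeV})^{-2}$ | 2.5 | 5.1 | 4.1 | **6.5** | 0.63 |
| 100 GeV | $\xi=0.230$ | 2.5 | 3.9 | 8.0 | **8.9** | 4.2 |
| $M\to0$ | $\xi=0.245$ | 2.5 | 3.9 | 9.9 | **10.7** | 6.3 |

For light mediators, adding the single sample is worth a factor of five to seven in luminosity relative to the best pair analysis. For $M\to0$ the single sample wins in every cell of Table II, by a factor of at least 1.9. That conclusion therefore does not depend on the relative weights of the cells.

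The comparison is also not an artifact of the tagging performance available in 2011. Perfect flavor identification would set $K=\epsilon=\lambda=1$. This multiplies $I_{\rm single}$ by 4.8. By Eq. (14), it multiplies $I_{\rm pair}$ by at most $2\times2.41=4.82$. To within one percent, the values of $G$ in Table III are lower bounds in that limit.

## IV. Discussion

Our numerical results rest on a coarse grid, fixed-scale densities and assumed shapes for the reducible backgrounds. They are estimates, and a full simulation should replace them. The range of $K$ alone moves $G$ over 0.5–0.9 for the contact interaction and 4.9–8.7 for $M\to0$.

As a pessimistic test of the benchmark, we make three changes at once. We reduce all rates in the two upper mass bins by a factor of 0.72, the mismatch found above. We raise $\lambda$ to 2.8, its value in the high-mass KKS sample, and we take $K=6.2$. The combined significance is then about $5\sigma$.

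The SM gives no net asymmetry at order $\alpha_s^2$, and tree-level gluon interference with $\gamma$ or $Z$ exchange vanishes by color. Higher orders do contribute. With radiation above $Q_0$ vetoed, crossing the soft logarithm of the pair asymmetry [12] gives

$$
\frac{\sigma_{qb}-\sigma_{q\bar b}}{\sigma_{qb}+\sigma_{q\bar b}}\simeq\frac{5\alpha_s}{3\pi}\,\ln\frac{p_T}{Q_0}\,\ln\frac{s}{|u|}. \tag{18}
$$

This resembles a light mediator with $\xi\approx0.03\ln(p_T/Q_0)$. It is a modest correction to our light examples but is comparable to the heavy ones. Further contributions come from $qg\to qb\bar b$ and from the difference between the $b$ and $\bar b$ densities generated at three loops [20]. We have not computed the complete SM offset. It leaves the statistical error unchanged, but it must be subtracted before a measurement is interpreted.

The main experimental difficulty is the small raw asymmetry. For the four rows of Table III,

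$$
|\xi|\sum PV\!\int_0^{c_0}\! H\,dc=6.12,\ \ 8.58,\ \ 20.2,\ \ 25.3~{\rm pb}.
$$

The net muon excess is then 0.30–1.2 pb in a sample of about 250 pb. A uniform charge bias of $(0.8$–$1.0)\times10^{-3}$ shifts the single-sample result by one standard deviation.

Such a bias can be left free by using Eq. (11). The combined significances become 6.1, 6.0, 6.4 and 7.3, each still above the best pair value. A bias that depends on rapidity needs external calibration, for example with $Z\to\mu\mu$ events.

Two other sources of muons need attention. Pion and kaon decays in valence-quark jets are charge-asymmetric. Charm jets would also carry an asymmetry if the mediator coupled to charm, and this could cancel part of the bottom signal. Our estimates include neither effect.

Both can be suppressed by $b$-tagging the muon jet in the single sample. At the KKS tagging rates, this reduces light jets by a factor of about 170 and charm jets by a factor of 5, relative to bottom. The tag keeps half of the signal and at most half of each background, so $I_{\rm single}$ falls by at most a factor of two. With this tag and calibrated efficiencies, the combined significances are at least 6.1, 5.9, 6.9 and 8.0.

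Further gains are possible. The recoil jet in the signal is a valence quark, so quark–gluon discrimination would reduce the background, and its jet charge could separate the $u$ and $d$ couplings. The crossed channel also has no resonance, so the upper cut on $m$ could be relaxed.

Apart from scaling violations, $G$ is unchanged when the collider energy, the jet cuts and $M$ are scaled together. Our ratios therefore carry over to 13 TeV with $p_T>280$ GeV and $m<1.5$ TeV. They compare the two channels at equal cuts and do not cover a pair search that reaches the mediator's pole.

LHCb is a natural place to extend this study, because $b/\bar q$ grows at small $x$. For a light mediator, the most forward cell of Table II has a single-to-pair information ratio of about 15. We have not made a projection for that detector.

## V. Conclusions

An axial interaction between bottom and light quarks produces a net excess of $b$ or $\bar b$ jets in proton-proton collisions. Equation (6) gives this excess at leading order. It measures the same coupling as the forward-central asymmetry, in an independent sample collected by the same trigger.

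Under the KKS assumptions, we estimate that weighting and combining the two samples raises their benchmark from $2.8\sigma$ to between 5 and $6.5\sigma$. The combination exceeds the statistical limit of every pair analysis of the same kinematic variables, by about 60% in information for a contact interaction and by a factor of five to seven for a light mediator. A complete SM prediction for $A_{\rm net}$ and a detector study of muon charge biases are the remaining steps toward a measurement.
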